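\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thm}{Theorem}

\numberwithin{equation}{section}

\newcommand{\sym}{\mathfrak{S}}
\newcommand{\mideal}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sy}[1]{\langle #1\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Equivariant resolutions of symmetric shifted ideals}
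\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula of Eliahou--Kervaire type for an $\sym_n$-equivariant minimal free resolution of every symmetric shifted ideal in $n$ variables, in characteristic zero or at least $n$. This range is optimal: in every other characteristic, some strongly shifted ideal has no such resolution. Together, these results settle a problem of Biermann et al. The same formula resolves every $\sym_n$-fixed monomial ideal, with the least possible length and regularity. For symbolic powers of star configurations we construct an equivariant minimal free resolution over the integers, answering a question of Galetto.
\end{abstract}

\maketitle

\section{Introduction}

Betti numbers are known for many families of monomial ideals, but short formulas for the maps in a minimal free resolution are rare. The model for such a formula is the resolution of stable ideals by Eliahou and Kervaire \cite{EK}. In this paper, we find its counterpart for monomial ideals fixed by the symmetric group.

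Let $S=\Bbbk[x_1,\dots,x_n]$ and $\mideal=(x_1,\dots,x_n)$, where for the moment $\Bbbk$ is a field, and let $\sym_n$ permute the variables. A graded free resolution $\FF$ of an $\sym_n$-fixed ideal is \textbf{equivariant} if $F_i=S\otimes_\Bbbk W_i$ for graded $\Bbbk[\sym_n]$-modules $W_i$, and the differential and the augmentation commute with the diagonal action. The following class was introduced by Biermann, de Alba, Galetto, Murai, Nagel, O'Keefe, R\"omer and Seceleanu \cite{BDG}.

\begin{definition}
An $\sym_n$-fixed monomial ideal $I$ is (symmetric) \textbf{shifted} if $x^ax_i/x_j\in I$ whenever $x^a\in I$ and $a_i<a_j=\max\{a_1,\dots,a_n\}$. It is \textbf{strongly shifted} if this holds whenever $x^a\in I$ and $a_i<a_j$.
\end{definition}

The main results of \cite{BDG} show that shifted ideals have linear quotients and describe the modules $\Tor_i(I,\Bbbk)$. The maps of the resolution are not determined there, and \cite[Problem 7.2]{BDG} asks for an explicit equivariant minimal free resolution. For the ideal generated by all squarefree monomials of one degree, such a resolution had been found by Galetto \cite{Ga}.

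Since then, Raicu \cite{Ra} has computed the regularity and projective dimension of all $\sym_n$-fixed monomial ideals, and Murai and Raicu \cite{MR} have computed their $\Tor$ modules. Strongly shifted ideals are studied further in \cite{CS}. These results do not give the differentials. For arbitrary monomial ideals, canonical minimal resolutions were constructed by Eagon, Miller and Ordog \cite{EMO} and by Tchernev \cite{Tc}. The canonical differential of \cite{EMO} is a sum over lattice paths and higher-dimensional spanning trees, and it excludes a finite set of characteristics depending on the ideal. The construction of \cite{Tc} is algorithmic.

We prove the following.

\begin{itemize}
\item[(1)] If $\operatorname{char}\Bbbk=0$ or $\operatorname{char}\Bbbk\geq n$, every shifted ideal has an equivariant minimal free resolution given by a closed formula. It is the Eliahou--Kervaire formula with the decomposition function replaced by a weighted average (Theorem \ref{thm:main}; see Theorem \ref{thm:border} for characteristic $n$).
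\item[(2)] The same formula gives an equivariant free resolution of every $\sym_n$-fixed monomial ideal $I$. It is minimal exactly when $I$ is shifted, and its length and regularity are always those of the minimal resolution (Corollary \ref{cor:reg}).
\item[(3)] If $0<\operatorname{char}\Bbbk<n$, some strongly shifted ideal has no equivariant minimal free resolution. If moreover $\operatorname{char}\Bbbk$ is odd or $n\geq5$, the ideal can be chosen so that the action does not lift to its minimal free resolution in any way (Theorem \ref{thm:no}).
\end{itemize}

These results determine the characteristics in which the problem has a solution.

\begin{thm}
The following are equivalent for a field $\Bbbk$.
\begin{itemize}
\item[(a)] $\operatorname{char}\Bbbk=0$ or $\operatorname{char}\Bbbk\geq n$.
\item[(b)] Every $\sym_n$-fixed monomial ideal of $S$ has an equivariant minimal free resolution.
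\item[(c)] Every strongly shifted ideal of $S$ has an equivariant minimal free resolution.
\end{itemize}
\end{thm}

The examples that led to shifted ideals are the symbolic powers of monomial star configurations,
$$I_{n,c}^{(m)}=\bigcap_{i_1<\dots<i_c}(x_{i_1},\dots,x_{i_c})^m \qquad (1\leq c\leq n,\ m\geq1).$$
Their Betti numbers were found in \cite{BDG} and, independently, by Mantero \cite{Man}. Galetto's resolution is the case $m=1$. It is characteristic free, and he asked for its extension to all $m$ \cite[\S1]{Ga}. The obstruction in (3) does not occur for these ideals: in Theorem \ref{thm:star} we write down an equivariant minimal free resolution of every $I_{n,c}^{(m)}$ over $\ZZ$.

Our method is to divide the two-sided Koszul resolution by an exact subcomplex. This is the strategy of algebraic discrete Morse theory \cite{JW}, which Sk\"oldberg \cite{Sk} used to obtain resolutions of Eliahou--Kervaire type, and it is close to the use of splittings in \cite{EMO}. The decomposition of Koszul complexes into hook representations is also the basis of \cite{MR}. Statement (2) is a symmetric analogue of Seiler's resolution of quasi-stable ideals \cite{Se}. What makes a closed formula possible here is that averaging over the variables of largest exponent yields a one-step rewriting rule (Lemma \ref{lem:rule}).

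Section \ref{sec:top} contains the combinatorial preliminaries, and Section \ref{sec:res} the construction. Star configurations are treated in Section \ref{sec:star} and small characteristics in Section \ref{sec:char}. Section \ref{sec:other} gives a non-equivariant version over any ring and discusses what remains open.

\section{Top-minimal monomials}
\label{sec:top}

In this section, we describe the monomials that index our resolution. From now on $\Bbbk$ is a nonzero commutative ring unless we say that it is a field, and a resolution is \textbf{minimal} if its differential vanishes modulo $\mideal$. We fix a nonzero proper $\sym_n$-fixed monomial ideal $I\subset S$.

We identify monomials with exponent vectors. Thus $a\in I$ means that $a\in\ZZ^n_{\geq0}$ and $x^a\in I$, and the set $G(I)$ of minimal monomial generators is a set of vectors. Let $\eps_1,\dots,\eps_n$ be the standard basis of $\ZZ^n$, and put $\eps_E=\sum_{i\in E}\eps_i$ for $E\subseteq[n]$. We write $|a|=\sum_i a_i$ and
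$$\max a=\max_i a_i,\qquad T(a)=\{i:a_i=\max a\},\qquad a\wedge t=(\min\{a_i,t\})_{i\in[n]}.$$

\begin{definition}
A vector $u\in I$ is \textbf{top-minimal} if $u-\eps_j\notin I$ for one, and hence by symmetry for every, $j\in T(u)$. We denote the set of top-minimal vectors by $B(I)$.
\end{definition}

The orbits in $B(I)$ correspond to the pairs $(\underline z,l)$ of \cite[Definition 1.1]{Ra}, with $\underline z$ the rearrangement of $u\wedge(\max u-1)$ and $l=|T(u)|-1$.

\begin{lemma}
\label{lem:B}
The set $B(I)$ is finite and contains $G(I)$. One has $B(I)=G(I)$ if and only if $I$ is shifted.
\end{lemma}

\begin{proof}
Clearly $G(I)\subseteq B(I)$. If $v\in G(I)$ divides $u\in B(I)$, then $v_j=u_j$ for $j\in T(u)$. So $\max u=\max v$, and $B(I)$ is finite.

Let $I$ be shifted and suppose $u\in B(I)\setminus G(I)$. Then $v=u-\eps_i\in I$ for some $i\notin T(u)$. For $j\in T(u)=T(v)$ we get $u-\eps_j=v+\eps_i-\eps_j\in I$, a contradiction. Conversely, assume $B(I)=G(I)$, and let $v\in I$ with $v_i<v_j=\max v$. Then $v+\eps_i\in I\setminus B(I)$ and $j\in T(v+\eps_i)$, so $v+\eps_i-\eps_j\in I$.
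\end{proof}

Next we attach to each $w\in I$ a set of top-minimal divisors. Let $t=t(w)\geq1$ be the least integer with $w\wedge t\in I$, and let $U(w)=\{j:w_j\geq t\}$. For $V\subseteq U(w)$, whether $(w\wedge(t-1))+\eps_V$ lies in $I$ depends only on $|V|$. Let $r(w)\geq1$ be the least size for which it does, and set
$$D(w)=\{(w\wedge(t-1))+\eps_V : V\subseteq U(w),\ |V|=r(w)\}\subseteq B(I).$$
These are the vectors reached from $w$ by lowering a largest entry for as long as one can stay in $I$. If $w\in B(I)$, then $U(w)=T(w)$ and $D(w)=\{w\}$. For shifted ideals, this is a version for monomials of the decomposition of partitions in \cite[Lemma 2.7]{BDG}.

\section{An equivariant Eliahou--Kervaire resolution}
\label{sec:res}

Let $\Lambda$ be the exterior algebra over $\Bbbk$ on $e_1,\dots,e_n$, with $\sym_n$ permuting the generators. For $E=\{i_1<\dots<i_k\}$ put $e_E=e_{i_1}\cdots e_{i_k}$. Let $\iota_i$ be the antiderivation with $\iota_ie_j=\delta_{ij}$, so that $\iota_{i_l}e_E=(-1)^{l-1}e_{E\setminus i_l}$, and let $\partial=\sum_i\iota_i$.

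To state the main theorem, assume that $n!$ is invertible in $\Bbbk$. Let $F_k$ be the $S$-module generated by symbols
$$\sy{u;e_E},\qquad u\in B(I),\quad E\subseteq[n]\setminus T(u),\quad |E|=k,$$
of multidegree $u+\eps_E$, extended linearly in the second argument, subject to the relations
\begin{equation}
\label{eq:rel}
\sum_{j\in T(v)}\sy{v-\eps_j;\,e_je_E}=0.
\end{equation}
Here $v$ runs over the vectors with $|T(v)|\geq2$ and $v-\eps_j\in B(I)$ for $j\in T(v)$, and $E$ over the $(k-1)$-subsets of $[n]\setminus T(v)$. We extend the notation to all $w\in I$ and $E\subseteq[n]$. With $U=U(w)$, $r=r(w)$ and $g=\#\{i\in E:w_i=t(w)-1\}$, put
\begin{equation}
\label{eq:avg}
\sy{w;e_E}=
\begin{cases}
\displaystyle\binom{|U|+g}{r+g}^{-1}\sum_{u\in D(w)}x^{w-u}\sy{u;e_E}&\text{if }E\cap U=\emptyset,\\[3mm]
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}
\label{thm:main}
Assume that $n!$ is invertible in $\Bbbk$. The modules $F_k$, with the action $\sigma\sy{u;\xi}=\sy{\sigma u;\sigma\xi}$, the augmentation $\sy{u;1}\mapsto x^u$ and the differential
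\begin{equation}
\label{eq:diff}
d\sy{u;e_E}=\sum_{i\in E}\Big(\sy{u+\eps_i;\,\iota_ie_E}-x_i\sy{u;\,\iota_ie_E}\Big),
\end{equation}
form a $\ZZ^n$-graded equivariant free resolution of $I$. It is minimal if and only if $I$ is shifted.
\end{theorem}

\begin{example}
The orbits of $(1,1,1,2)$ and $(0,2,2,2)$ generate a shifted ideal. For $w=(1,2,2,2)$ we have $t(w)=2$, $U(w)=\{2,3,4\}$ and $r(w)=1$. Hence
$$d\sy{0222;e_1}=\tfrac13\big(x_3x_4\sy{1211;1}+x_2x_4\sy{1121;1}+x_2x_3\sy{1112;1}\big)-x_1\sy{0222;1}.$$
\end{example}

We prepare the proof over an arbitrary ring $\Bbbk$, since later sections need this generality. The first lemma is the usual cancellation of a trivial subcomplex.

\begin{lemma}
\label{lem:cancel}
Let $\mathbf L=S\otimes_\Bbbk(W\oplus Y\oplus X)$ be a complex of nonnegatively graded $S$-modules, where $W,Y,X$ are graded by homological and internal degree. Suppose that the component $X\to Y$ of the differential of $\mathbf L/\mideal\mathbf L$ is bijective. Then $\mathbf N=SX+d(SX)$ is an exact subcomplex, and $\mathbf L=(S\otimes W)\oplus\mathbf N$ as $S$-modules.
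\end{lemma}

\begin{proof}
The $S$-linear map $S\otimes(W\oplus X\oplus X)\to\mathbf L$ given by $(\omega,\xi,\xi')\mapsto\omega+\xi+d\xi'$ is bijective modulo $\mideal$. It is therefore bijective on the graded pieces of the $\mideal$-adic filtrations. These filtrations are finite in each internal degree, so the map is bijective. Hence $\mathbf L=SW\oplus SX\oplus d(SX)$, and $d$ is injective on $SX$.
\end{proof}

Let $a\in I$. We call $E\subseteq[n]$ a \textbf{face} of $a$ if $a-\eps_E\in I$, and we let $C_a\subseteq\Lambda$ be the span of the $e_E$ with $E$ a face. The elements $1\otimes x_i-x_i\otimes1$ form a regular sequence on $S\otimes_\Bbbk I$ with quotient $I$. Their Koszul complex is thus a free resolution $\CC$ of $I$ over the left factor $S$. Writing $(a|e_E)$ for $1\otimes e_E\otimes x^{a-\eps_E}$, we have $\CC=\bigoplus_{a\in I}S\otimes C_a$, with augmentation $(a|1)\mapsto x^a$ and
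\begin{equation}
\label{eq:koszul}
d(a|\xi)=(a|\partial\xi)-\sum_ix_i\,(a-\eps_i|\iota_i\xi).
\end{equation}

Put $T=T(a)$. We write faces as $E=A\cup K$ with $A\cap T=\emptyset$ and $K\subseteq T$. By symmetry, for each face $A$ disjoint from $T$ there is an integer $\rho(A)=\rho_a(A)\leq|T|$ such that $A\cup K$ is a face if and only if $|K|\leq\rho(A)$. Note that $\rho(A\setminus i)\geq\rho(A)$.

A face $E=A\cup K$ is \textbf{critical} if $|K|=\rho(A)<|T|$, that is, if $E\cup j$ is a non-face for some $j\in T\setminus E$. In this case $T(a-\eps_E)=T\setminus E$, and one obtains
\begin{equation}
\label{eq:crit}
E\text{ is a critical face of }u+\eps_E\iff u\in B(I)\text{ and }E\cap T(u)=\emptyset.
\end{equation}
Let $C'_a\subseteq C_a$ be the span of the non-critical faces. From the first description of critical faces we get $\partial C'_a\subseteq C'_a$. From the second we get $\iota_iC'_a\subseteq C'_{a-\eps_i}$ provided $T\neq\{i\}$, since then $T(a-\eps_i)=T\setminus i$.

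Let $\Lambda(T)$ be the subalgebra generated by the $e_j$ with $j\in T$, and let $Z^k(T)$ be the kernel of $\partial$ on $\Lambda^k(T)$. This is a free $\Bbbk$-module of rank $\binom{|T|-1}{k}$; for $k<|T|$ it is the Specht module of the hook $(|T|-k,1^k)$. Define
$$W_a=\bigoplus_Ae_AZ^{\rho(A)}(T),\qquad Y_a=\bigoplus_A\bigoplus_{k<\rho(A)}e_AZ^k(T),\qquad W=\bigoplus_{a\in I}W_a,$$
where $A$ runs over the faces disjoint from $T$. The module $W_a$ is nonzero in homological degree $k$ exactly when $a$ has a critical face of size $k$. So $W$ is free of finite rank, and it is stable under the action $\sigma(a|\xi)=(\sigma a|\sigma\xi)$.

A \textbf{weight system} $\theta$ assigns to each nonempty $T\subseteq[n]$ an element $\theta_T=\sum_{j\in T}\gamma_{T,j}e_j$ with $\sum_j\gamma_{T,j}=1$. It is \textbf{coherent at $T$} if $|T|=1$, or if $\theta_T-\gamma_{T,i}e_i\in\Bbbk\,\theta_{T\setminus i}$ for all $i\in T$. Two systems that are coherent at every $T$ are $\theta_T=e_{\max T}$ and, when $n!$ is invertible, the \textbf{uniform} system $\theta_T=|T|^{-1}\sum_{j\in T}e_j$. For any weight system, we set
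$$X=\bigoplus_{a\in I}\theta_{T(a)}C'_a,\qquad \FF^\theta=\CC/(SX+d(SX)).$$
We keep the notation $(a|\xi)$ for classes in $\FF^\theta$.

\begin{proposition}
\label{prop:F}
The complex $\FF^\theta$ is a free resolution of $I$, and the natural map $S\otimes W\to\FF^\theta$ is bijective. The differential of $\FF^\theta/\mideal\FF^\theta$ is given on $W_a$ by
\begin{equation}
\label{eq:dbar}
\bar d(e_Az)=\sum_{i\in A,\ \rho(A\setminus i)=\rho(A)}(\iota_ie_A)z,\qquad z\in Z^{\rho(A)}(T(a)).
\end{equation}
The resolution is minimal if and only if $I$ is shifted.
\end{proposition}

\begin{proof}
Fix $a$ and let $T=T(a)$. Since $\partial\theta_T=1$, we have $\eta=\partial(\theta_T\eta)+\theta_T\partial\eta$ for all $\eta\in\Lambda$. Hence $\Lambda^k(T)=Z^k(T)\oplus\theta_TZ^{k-1}(T)$, and multiplication by $\theta_T$ is injective on $Z^{k-1}(T)$. It follows that
$$C_a=W_a\oplus Y_a\oplus\theta_TY_a\qquad\text{and}\qquad\theta_TC'_a=\theta_TY_a.$$
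For $y\in Y_a$ we have $\partial y\in Y_a$ and $\partial(\theta_Ty)=y-\theta_T\partial y$. So Lemma \ref{lem:cancel} applies and proves the first assertion. Modulo $\mideal$, the map $\CC\to\FF^\theta$ is the projection of $C_a$ onto $W_a$ along the exact subcomplex $Y_a\oplus\theta_TY_a$. This gives \eqref{eq:dbar}.

Let $A\cup K$ be a critical face, $u=a-\eps_{A\cup K}$ and $i\in A$. Then $u_i\leq\max u-2$, so $T(u+\eps_i)=T(u)$. By \eqref{eq:crit},
\begin{equation}
\label{eq:equal}
\rho(A\setminus i)=\rho(A)\iff u+\eps_i\in B(I).
\end{equation}
If $I$ is shifted, then $u+\eps_i\notin G(I)=B(I)$, so $\bar d=0$. Otherwise $F^\theta_0$ has rank $|B(I)|>|G(I)|$ by Lemma \ref{lem:B}, and the resolution is not minimal.
\end{proof}

The same decomposition shows that a critical face $A\cup K$ of $a$ is expressed in terms of $W_a$ by
\begin{equation}
\label{eq:proj}
(a|e_Ae_K)=(a|e_A\,\partial(\theta_{T(a)}e_K)).
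\end{equation}
The next two lemmas deal with the non-critical faces.

\begin{lemma}
\label{lem:rule}
Let $E$ be a non-critical face of $a$, and let $\theta$ be coherent at $T=T(a)$. Then, in $\FF^\theta$,
$$(a|e_E)=\sum_{j\in T\setminus E}\gamma_{T,j}\,x_j\,(a-\eps_j|e_E).$$
\end{lemma}

\begin{proof}
Put $\gamma_{T,i}=0$ for $i\notin T$. Since $\theta_Te_E\in X$, we have
$$0=d(a|\theta_Te_E)=(a|e_E)-(a|\theta_T\partial e_E)-\sum_ix_i(a-\eps_i|\iota_i(\theta_Te_E)).$$
The second term vanishes because $\partial e_E\in C'_a$. For $i\notin E$ we have $\iota_i(\theta_Te_E)=\gamma_{T,i}e_E$. For $i\in E$ we have $\iota_i(\theta_Te_E)=-\theta'\iota_ie_E$, where $\theta'=\theta_T-\gamma_{T,i}e_i$. If $T=\{i\}$, then $\theta'=0$. Otherwise $\theta'$ is a multiple of $\theta_{T(a-\eps_i)}$ and $\iota_ie_E\in C'_{a-\eps_i}$. So the terms with $i\in E$ vanish in $\FF^\theta$.
\end{proof}

\begin{lemma}
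\label{lem:trunc}
Let $a=w+\eps_E$, and let $s$ be an integer with $w\wedge s\in I$. Suppose that $\theta$ is coherent at all nonempty subsets of $\{j:a_j>s\}$. Then, in $\FF^\theta$,
$$(a|e_E)=\begin{cases}0&\text{if $a_i>s$ for some $i\in E$,}\\ x^{a-(a\wedge s)}\,(a\wedge s|e_E)&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
We use induction on $|a-(a\wedge s)|$. There is nothing to prove if $\max a\leq s$. Otherwise $w-\eps_j\geq w\wedge s$ for all $j\in T(a)\setminus E$, so $E$ is non-critical. Apply Lemma \ref{lem:rule}, and then the inductive hypothesis to each term. The entries $a_i$ with $i\in E$ have not changed. In the first case, all terms therefore vanish. In the second case $E\cap T(a)=\emptyset$, so the coefficients $\gamma_{T(a),j}$ that occur add up to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta$ be uniform. Then $X$ and $W$ are $\sym_n$-stable, so $\FF^\theta$ is equivariant. By Proposition \ref{prop:F}, it suffices to identify $\FF^\theta$ with the complex in the statement. For $w\in I$ put $\sy{w;e_E}=(w+\eps_E|e_E)\in\FF^\theta$. Then \eqref{eq:koszul} becomes \eqref{eq:diff}.

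By \eqref{eq:crit}, the generators of multidegree $a$ in the statement are the critical faces of $a$. With $T=T(a)$, their span in $C_a$ is
$$\bigoplus_{\rho(A)<|T|}e_A\Lambda^{\rho(A)}(T)=W_a\oplus\bigoplus_{\rho(A)<|T|}\theta_T\,e_A\Lambda^{\rho(A)-1}(T).$$
The last summand lies in $X$. It is spanned by the elements $|T|\theta_Te_E=\sum_{j\in T\setminus E}e_je_E$, where $T\not\subseteq E$ and $E\cup j$ is critical for $j\in T\setminus E$. With $v=a-\eps_E$, these are exactly the left-hand sides of \eqref{eq:rel}. So the generators and relations present $S\otimes W\cong\FF^\theta$.

It remains to prove \eqref{eq:avg}. Let $t=t(w)$ and apply Lemma \ref{lem:trunc} with $s=t$. If $E\cap U\neq\emptyset$, we get $\sy{w;e_E}=0$. Assume $E\cap U=\emptyset$, and put $w_V=(w\wedge(t-1))+\eps_V$ for $V\subseteq U$. The lemma gives $\sy{w;e_E}=x^{w-w_U}\sy{w_U;e_E}$. For $|V|>r$, the set $E$ is a non-critical face of $w_V+\eps_E$, and
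$$T(w_V+\eps_E)=V\cup\{i\in E:w_i=t-1\}.$$
Hence Lemma \ref{lem:rule} gives
$$\sy{w_V;e_E}=\frac1{|V|+g}\sum_{j\in V}x_j\sy{w_{V\setminus j};e_E}.$$
Iterate this, starting from $V=U$. Each $r$-subset of $U$ is reached in $(|U|-r)!$ ways, each with weight $(r+g)!/(|U|+g)!$. This proves \eqref{eq:avg}.
\end{proof}

When $I$ is not shifted, the resolution is still as short and as low in regularity as possible. The two numerical formulas below are due to Raicu \cite{Ra}.

\begin{corollary}
\label{cor:reg}
Let $\Bbbk$ be a field and $\theta$ any weight system. The length of $\FF^\theta$ is
$$\operatorname{pd}I=n-\min\{|T(u)|:u\in B(I)\},$$
and the largest $j$ such that some $F^\theta_i$ has a generator of degree $i+j$ is
$$\operatorname{reg}I=\max\{|u|:u\in B(I)\}.$$
\end{corollary}

\begin{proof}
By \eqref{eq:crit}, the right-hand sides are the stated invariants of $\FF^\theta$. So they are upper bounds for $\operatorname{pd}I$ and $\operatorname{reg}I$. Given $u\in B(I)$, raise entries that are at most $\max u-2$, one unit at a time, for as long as one can stay in $B(I)$. This produces $u'\geq u$ with $T(u')=T(u)$. Let $E=[n]\setminus T(u)$, $a=u'+\eps_E$ and $A=[n]\setminus T(a)$. The summand of $W_a$ indexed by $A$ is nonzero, and $\bar d$ kills it by \eqref{eq:equal}. The image of $\bar d$ lies in the summands indexed by proper subsets of $A$. Hence $\Tor_{|E|}(I,\Bbbk)_{|E|+|u'|}\neq0$, which gives both lower bounds.
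\end{proof}

\section{Star configurations}
\label{sec:star}

In this section $I=I_{n,c}^{(m)}$, and we remove all denominators by choosing different generators. Let $f(a)$ be the sum of the $c$ smallest entries of $a\in\ZZ^n_{\geq0}$. We use three facts from \cite[Proposition 4.1 and Theorem 4.3]{BDG}: one has $a\in I$ if and only if $f(a)\geq m$, every $u\in G(I)$ satisfies $|T(u)|>n-c$, and $I$ is shifted. For $a\in I$ put
$$h(a)=|T(a)|-(n-c),\qquad k(a)=f(a)-m,$$
and call $a$ \textbf{admissible} if $h(a)\geq1$.

For admissible $a$, let $H_a$ be the $\Bbbk$-module generated by symbols $[a;e_E]$, with $E\subseteq\supp a$ and $|E|=k(a)+1$, subject to
\begin{align}
[a;\partial e_{E'}]&=0\quad\text{if }E'\subseteq\supp a\text{ and }|E'|=k(a)+2,\label{eq:s1}\\
[a;e_E]&=0\quad\text{if }|E\cap T(a)|>h(a).\label{eq:s2}
\end{align}
We place $H_a$ in multidegree $a$ and homological degree $k(a)$, and we let $\sigma[a;\xi]=[\sigma a;\sigma\xi]$. Finally, set
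$$a^{(i)}=\begin{cases}a-\eps_{T(a)}&\text{if }i\in T(a)\text{ and }h(a)=1,\\ a-\eps_i&\text{otherwise.}\end{cases}$$

\begin{theorem}
\label{thm:star}
Over any ring $\Bbbk$, the module $\bigoplus_aS\otimes H_a$ is an equivariant minimal free resolution of $I_{n,c}^{(m)}$. The augmentation is $[a;e_i]\mapsto x^a$ for $k(a)=0$, and the differential is
\begin{equation}
\label{eq:sdiff}
d[a;e_E]=\sum_{i\in E}x^{a-a^{(i)}}\,[a^{(i)};\iota_ie_E]\qquad\text{for }k(a)\geq1\text{ and }|E\cap T(a)|\leq h(a).
\end{equation}
\end{theorem}

\begin{proof}
Take $\theta_T=e_{\max T}$. By Proposition \ref{prop:F}, $\FF^\theta$ is a minimal free resolution of $I$. We show that $\psi[a;\xi]=(a|\partial\xi)$ defines an isomorphism $\psi\colon\bigoplus_aS\otimes H_a\to\FF^\theta$ under which the differential becomes \eqref{eq:sdiff}. This suffices, because \eqref{eq:sdiff} commutes with permutations.

Let $a$ be admissible, and write $T=T(a)$, $t=\max a$, $h=h(a)$ and $k=k(a)$. Let $A\subseteq(\supp a)\setminus T$ and $K\subseteq T$. As the $c$ smallest entries of $a-\eps_{A\cup K}$ we may take the $c-h$ entries outside $T$ and the $h$ smallest entries in $T$. Therefore
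\begin{equation}
\label{eq:f}
f(a-\eps_{A\cup K})=f(a)-|A|-\min\{|K|,h\}.
\end{equation}
This has three consequences. Every subset of $\supp a$ of size at most $k$ is a face. A subset $E$ of size $k+1$ is a face if and only if $|E\cap T|>h$. Every critical face has size $k$.

We first check that $\psi$ is well defined. For $E\subseteq\supp a$ of size $k+1$ we have $\partial e_E\in C_a$, and $\psi$ respects \eqref{eq:s1} because $\partial^2=0$. Suppose $E=A\cup K$ with $|K|>h$. Then $|A|\leq k-h$, so $a-\eps_{A\cup T}\in I$ by \eqref{eq:f}. For each $i\in E$, it follows that $(a-\eps_{E\setminus i})\wedge(t-1)\in I$. Also $E\setminus i$ meets $T$, since $|K|\geq2$. Lemma \ref{lem:trunc} with $s=t-1$ gives $(a|e_{E\setminus i})=0$. So $\psi$ respects \eqref{eq:s2}.

Next we show that $\psi$ is bijective. As in Lemma \ref{lem:cancel}, it is enough to do so modulo $\mideal$. Since $\bar d=0$, the projection $C_a\to W_a$ identifies $W_a$ with the homology of $(C_a,\partial)$. If $a$ has a critical face $E$, then $a-\eps_E\in G(I)$ and $T(a-\eps_E)\subseteq T(a)$. Thus $W_a=0$ unless $a$ is admissible. For admissible $a$, the homology is concentrated in degree $k$. Since $(\Lambda(\supp a),\partial)$ is exact, $\partial$ maps $\Lambda^{k+1}(\supp a)/\partial\Lambda^{k+2}(\supp a)$ isomorphically onto the $k$-cycles of $C_a$. The boundaries are spanned by the $\partial e_E$ with $|E|=k+1$ and $|E\cap T|>h$. Hence $\psi$ induces an isomorphism $H_a\cong W_a$.

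Finally, let $k\geq1$ and $|E\cap T|\leq h$. For $i\in E$, the vector $a^{(i)}$ is admissible, $k(a^{(i)})=k-1$ by \eqref{eq:f}, and $E\setminus i\subseteq\supp a^{(i)}$. Since $\iota_i\partial=-\partial\iota_i$, formula \eqref{eq:koszul} gives
$$d(a|\partial e_E)=\sum_{i\in E}x_i(a-\eps_i|\partial\iota_ie_E).$$
The $i$-th term is the one required by \eqref{eq:sdiff}, except possibly when $i\in T$ and $h=1$. In that case $A=E\setminus i$ is disjoint from $T$ and has size $k$. For $l\in A$, the vector
$$(a-\eps_i-\eps_{A\setminus l})\wedge(t-1)=a-\eps_T-\eps_{A\setminus l}$$
lies in $I$ by \eqref{eq:f}. So Lemma \ref{lem:trunc} gives $x_i(a-\eps_i|\partial e_A)=x^{\eps_T}(a-\eps_T|\partial e_A)$, as required.
\end{proof}

\begin{example}
For $I_{4,3}^{(2)}$ and $a=(1,1,2,2)$ we have $h(a)=1$ and $k(a)=2$. The theorem gives
\begin{align*}
d[1122;e_1e_2e_3]&=x_1[0122;e_2e_3]-x_2[1022;e_1e_3]+x_3x_4[1111;e_1e_2],\\
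d[0122;e_2e_3]&=x_2[0022;e_3]-x_3x_4[0111;e_2],\\
d[1111;e_1e_2]&=x_1[0111;e_2]-x_2[1011;e_1].
\end{align*}
\end{example}

\begin{remark}
The proof shows that $H_a$ is free, and that it is zero if $\max a>m$. For $m=1$, only squarefree $a$ occur, relation \eqref{eq:s2} is vacuous for them, and we recover the resolution of \cite{Ga} up to signs. By the specialization results of \cite[\S3]{GHMN}, replacing the variables by the equations of the hyperplanes gives minimal free resolutions of the symbolic powers of any star configuration.
\end{remark}

\section{Small characteristic}
\label{sec:char}

In this section, we find the exact range of characteristics. We first show that one never has to divide by $n$.

Let $A$ be a nonempty face of $a$ disjoint from $T(a)$. Put $s=\min_ia_i$ and $\mathbf s=(s,\dots,s)$. We call the pair $(a,A)$ \textbf{exceptional} if $\rho_a(A)=0$ and, for all $i\in A$, we have $a_i=s$ and $\mathbf s-\eps_{A\setminus i}\in I$.

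\begin{theorem}
\label{thm:border}
Assume that $(n-1)!$ is invertible in $\Bbbk$. Then $S\otimes W$ is an equivariant free resolution of $I$, minimal if and only if $I$ is shifted, with differential
\begin{equation}
\label{eq:border}
d(a|e_Az)=(a|(\partial e_A)z)-\sum_ix_i(a-\eps_i|\iota_i(e_Az)),\qquad z\in Z^{\rho(A)}(T(a)).
\end{equation}
Here each $(a-\eps_i|\iota_i(e_Az))$ lies in $W$. If $(a,A)$ is exceptional, the first term equals $x^{a-\mathbf s}(\mathbf s|(\partial e_A)z)$, and $(\partial e_A)z\in W_{\mathbf s}$. Otherwise it is evaluated by \eqref{eq:avg} and \eqref{eq:proj} with uniform weights, and all denominators divide $(n-1)!$.
\end{theorem}

\begin{proof}
Let $\theta_T$ be uniform for $T\neq[n]$, and let $\theta_{[n]}=e_n$. This system is coherent at every $T\neq[n]$. We show that the differential of $\FF^\theta\cong S\otimes W$ has the stated description. That description commutes with permutations, so the theorem will follow from Proposition \ref{prop:F}.

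Let $T=T(a)$ and $\rho=\rho_a(A)<|T|$. Formula \eqref{eq:border} is a case of \eqref{eq:koszul}. For $i\in A$ we have $\rho_{a-\eps_i}(A\setminus i)=\rho$. For $i\in T$ and $\rho\geq1$ we have $\iota_iz\in Z^{\rho-1}(T\setminus i)$ and $\rho_{a-\eps_i}(A)=\rho-1$. In all other cases $\iota_i(e_Az)=0$. So $(a-\eps_i|\iota_i(e_Az))$ lies in $W$.

The first term is zero if $A=\emptyset$, so let $A\neq\emptyset$. Then $s=\min_ia_i<\max a$. The first term is a linear combination of elements $(a|e_E)$ with $E=(A\setminus i)\cup K$, where $i\in A$, $K\subseteq T$ and $|K|=\rho$. Fix one of them, and put $u=a-\eps_{A\cup K}\in B(I)$ and $w=u+\eps_i$.

The proof of \eqref{eq:avg} for $(a|e_E)=\sy{w;e_E}$, followed by \eqref{eq:proj}, uses weights only on subsets of $\{j:a_j\geq t(w)\}$. If $t(w)>s$, these subsets are proper. So both formulas remain valid, with denominators dividing $(n-1)!$.

Suppose $t(w)\leq s$, so that $w\wedge s\in I$. If $a_l>s$ for some $l\in E$, then $(a|e_E)=0$ by Lemma \ref{lem:trunc}, in agreement with \eqref{eq:avg}. Otherwise $K=\emptyset$ and $a_l=s$ for all $l\in A\setminus i$. As $u$ is top-minimal and $s<\max u$, we have $u\wedge s\notin I$. Hence $u\wedge s\neq w\wedge s$, which forces $a_i=s$. Now $\mathbf s-\eps_{A\setminus i}=w\wedge s\in I$, and by symmetry the same holds for every index in $A$. So $(a,A)$ is exceptional. This proves the assertion for all pairs that are not exceptional.

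If $(a,A)$ is exceptional, then $z$ is a scalar, and Lemma \ref{lem:trunc} gives $(a|\partial e_A)=x^{a-\mathbf s}(\mathbf s|\partial e_A)$. Moreover $\mathbf s-\eps_A=u\wedge s\notin I$. Therefore $\rho_{\mathbf s}(\emptyset)=|A|-1$, and $\partial e_A\in Z^{|A|-1}([n])=W_{\mathbf s}$.
\end{proof}

The remaining primes cannot be avoided. In the next theorem, resolutions and actions are required to respect only the $\ZZ$-grading. Recall that $I_{n,2}$ is generated by the squarefree monomials of degree $n-1$.

\begin{theorem}
\label{thm:no}
Let $\Bbbk$ be a field of characteristic $p>0$, let $q$ be a power of $p$ with $2\leq q\leq n-1$, and let
$$I=x_1\cdots x_n\,\mideal+I_{n,2}\,\mideal^{2q}.$$
Then $I$ is strongly shifted and has no equivariant minimal free resolution. If $q\geq3$, the minimal free resolution of $I$ admits no degree-preserving semilinear action of $\sym_n$ that commutes with the differential and the augmentation.
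\end{theorem}

\begin{proof}
Put $D=n-1+2q\geq n+3$. A vector lies in $I$ if and only if it has no zero entry and degree at least $n+1$, or at most one zero entry and degree at least $D$. Moving a unit from an entry to a smaller entry preserves the degree and does not increase the number of zeros. So $I$ is strongly shifted.

Let $\FF$ be a minimal free resolution of $I$ with a semilinear action as in the statement. By Proposition \ref{prop:F} and \eqref{eq:crit}, $F_0$ is generated in degrees $n+1$ and $D$, and $F_1$ in degrees $n+2$ and $D+1$. Let $F'_0$ and $F'_1$ be the submodules generated in degrees $n+1$ and $n+2$, respectively.

The augmentation identifies $(F_0)_{n+1}$ equivariantly with $I_{n+1}\cong\Lambda^1$, where $e_j$ corresponds to $x_jx_1\cdots x_n$. The differential then identifies $(F_1)_{n+2}$ with the space of linear relations among these monomials. Thus $F'_1\to F'_0$ is the Koszul presentation $S\otimes\Lambda^2\to S\otimes\Lambda^1$ of $x_1\cdots x_n\mideal$, with its usual action. We give it the multigrading in which $e_E$ has degree $(1,\dots,1)+\eps_E$.

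Let $T$ consist of the last $q$ indices, and let $\sigma$ be a $q$-cycle on $T$. It fixes $x_1$ and the vectors
$$u=(0,1^{n-1-q},3^q),\qquad a=u+\eps_1=(1^{n-q},3^q).$$
Note that $|u|=D$ and $(F'_0)_u=0$. In multidegree $a$, the map $F'_1\to F'_0$ is $\partial\colon\Lambda^2(T)\to\Lambda^1(T)$.

Choose $\tilde u\in(F_0)_D$ mapping to $x^u$, and let $\varphi\in(F'_0)_a$ be the element corresponding to $e_n$. Both $x_1\tilde u$ and $\varphi$ map to $x^a$, so there is $y\in(F_1)_{D+1}$ with $dy=x_1\tilde u-\varphi$. Put $\kappa=\sigma\tilde u-\tilde u$ and $z=\sigma y-y$. The element $\kappa$ maps to zero in $I$, so minimality gives $\kappa\in(\mideal F_0)_D\subseteq F'_0$. Hence
$$dz=x_1\kappa+\varphi-\sigma\varphi$$
lies in $F'_0$ and maps to zero in $I$. It therefore equals $dz'$ for some $z'\in(F'_1)_{D+1}$. By minimality again, $z-z'\in(\mideal F_1)_{D+1}\subseteq F'_1$. So $z\in F'_1$, and we may take components of multidegree $a$. Since $(x_1\kappa)_a=x_1\kappa_u=0$, the element $z_a\in\Lambda^2(T)$ satisfies
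\begin{equation}
\label{eq:obs}
\partial z_a=e_n-\sigma e_n,\qquad \nu z_a=0,\qquad\text{where }\nu=1+\sigma+\dots+\sigma^{q-1}.
\end{equation}

Suppose first that $\FF$ is equivariant. Then $(F'_1)_{D+1}$ has a $\sigma$-stable complement in $(F_1)_{D+1}$. If $y'$ is the projection of $y$ to $F'_1$, then $z=\sigma y'-y'$. By \eqref{eq:obs}, the element $e_n+\partial y'_a\in\Lambda^1(T)$ is fixed by $\sigma$. Its coordinates add up to $1$. But a fixed element has $q$ equal coordinates, which add up to $0$. This is a contradiction.

Now let $q\geq3$, with no further assumption on the action. Label $T$ by $\ZZ/q$ so that $\sigma e_j=e_{j+1}$, and define $\ell\colon\Lambda^1(T)\to\Bbbk$ by $\ell(e_j)=j\bmod p$. The functional $\chi=\ell\circ\partial$ satisfies $\chi(e_ie_j)=j-i$, so it is $\sigma$-invariant. We claim that $\chi$ vanishes on the kernel of $\nu$ in $\Lambda^2(T)$.

Decompose $\Lambda^2(T)$ according to the orbits of $\sigma$ on $2$-subsets of $T$. An orbit of size $q$ spans a free $\Bbbk[\langle\sigma\rangle]$-module. There $\ker\nu=\operatorname{im}(\sigma-1)$, on which $\chi$ vanishes. The only other orbit occurs for even $q$ and consists of the sets $\{i,i+q/2\}$. On its span $\chi$ is zero, because $p=2$ divides $q/2$. This proves the claim. Hence $\chi(z_a)=0$, whereas \eqref{eq:obs} gives $\chi(z_a)=-1$.
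\end{proof}

For statement (3) of the introduction, take $q=p$, or $q=4$ when $p=2$ and $n\geq5$.

\begin{proof}[Proof of the theorem in the introduction]
Clearly (b) implies (c), and (c) implies (a) by Theorem \ref{thm:no} with $q=p$. Assume (a), and consider the equivariant resolution $S\otimes W$ of Theorem \ref{thm:border}. If all entries of $a$ are equal, then $\bar d=0$ on $W_a$ by \eqref{eq:dbar}. Otherwise the stabilizer of $a$ is a product of symmetric groups on fewer than $n$ letters, so its order is invertible in $\Bbbk$ and Maschke's theorem applies. In both cases there is a decomposition
$$W_a=M_a\oplus\bar dW_a\oplus X'_a,\qquad M_a\oplus\bar dW_a=\ker(\bar d|_{W_a}),$$
which respects homological degree and is stable under the stabilizer. Choose it for one $a$ in each orbit and transport it by $\sym_n$. Lemma \ref{lem:cancel} gives an equivariant quotient resolution $S\otimes\bigoplus_aM_a$. It is minimal because $\bar dM_a=0$.
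\end{proof}

\section{Other considerations}
\label{sec:other}

\subsection*{Resolutions without the action}
If equivariance is not required, the system $\theta_T=e_{\max T}$ gives an explicit minimal free resolution of a shifted ideal over any ring. Put
$$C(u)=\{i:u_i\leq\max u-2\}\cup\{i:u_i=\max u-1,\ i<\max T(u)\}.$$
This set indexes the variables in the linear quotient at $u$ found in \cite[\S3]{BDG}. In $\FF^\theta$, every face of $a$ containing $\max T(a)$ is zero, and the other critical faces form a basis. By \eqref{eq:crit}, this basis consists of the elements $\sy{u;e_E}=(u+\eps_E|e_E)$ with $u\in G(I)$ and $E\subseteq C(u)$.

For $w\in I$, let $b(w)\in D(w)$ be given by the $r(w)$ smallest elements of $U(w)$. Apply Lemma \ref{lem:trunc} with $s=t(w)$, and then Lemma \ref{lem:rule}, which removes the other elements of $U(w)$ in decreasing order. We obtain
$$\sy{w;e_E}=\begin{cases}x^{w-b(w)}\sy{b(w);e_E}&\text{if }E\subseteq C(b(w)),\\0&\text{otherwise.}\end{cases}$$
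With this rule in place of \eqref{eq:avg}, the differential is again \eqref{eq:diff}. The result has the form of the mapping cone resolutions of Herzog and Takayama \cite{HT}.

\subsection*{Open questions}
For ideals that are not shifted, our closed formula is not minimal, and the minimal resolution at the end of Section \ref{sec:char} depends on chosen splittings. A closed minimal formula for all $\sym_n$-fixed monomial ideals would contain one for all monomial ideals. Indeed, let $J$ be a monomial ideal whose generators have exponents less than $N$. Put $\delta=(0,N,\dots,(n-1)N)$, and let $I$ be generated by the permutations of $x^\delta J$. The generators of $I$ of multidegree at most $\delta+(N-1,\dots,N-1)$ are those of $x^\delta J$. So the part of the minimal resolution of $I$ generated in these multidegrees resolves $x^\delta J$.

In characteristic $p<n$, some shifted ideals have an equivariant minimal free resolution (Theorem \ref{thm:star}) and others do not (Theorem \ref{thm:no}). We have no criterion for an individual ideal.

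\begin{problem}
Given a prime $p<n$, characterize the shifted ideals that have an equivariant minimal free resolution in characteristic $p$.
\end{problem}

\end{document}
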